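# Convergence of a Strang splitting grid discretization for the many-body Schrödinger equation with Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The split-operator method on a uniform grid of mesh size $h$ is analyzed for $N$ particles in $\mathbb R^3$ with Coulomb interaction. The potential is sampled pointwise, and any value of modulus at most $4/h$ may be assigned at the singularity. For initial states in $H^s$, $0\le s\le2$, and time steps $\tau\le h^2/20$, the $L^2$ error is shown to be $O(h^s)$, which is the order of best approximation. The particle number enters this bound only through the sum of the coupling constants, and only polynomially. Consequently, polynomially many grid points per coordinate suffice to simulate the continuous dynamics, and accuracy $\varepsilon$ is reached in $O(1/\varepsilon)$ steps for $H^2$ states. The leading spatial error is identified as a contact interaction, which shows that second order is attained for the hydrogen ground state.

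## 1. Introduction and overview

The subject of this paper is a full discretization of the Schrödinger equation for $N$ particles which interact with each other, and with fixed nuclei, through Coulomb forces. The scheme is the split-operator method [11]. The wave function is stored on a uniform grid, the kinetic part is advanced by the discrete Fourier transform, and the potential acts by multiplication with its grid values. Wiesner [21] and Zalka [22] observed that a quantum computer can perform one step at a cost polynomial in $N$ and in the logarithm of the number of grid points. This is the basis of the algorithm of Kassal et al. [13] for chemical dynamics; see also [6].

Whether this algorithm solves the *continuous* problem in polynomial time depends on how small the mesh size and the time step must be. Standard interpolation estimates do not decide this question. In dimension $3N$ they require more than $3N/2$ derivatives, while the Coulomb cusp generally leaves fewer than $5/2$. Moreover, the potential is undefined at the grid points where two particles meet.

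Our objective is an error bound of optimal order which is polynomial in $N$ and makes assumptions on the initial state only.

**Space discretization.** Kivlichan, Wiebe, Babbush and Aspuru-Guzik [16] examined the grid error for a smoothed Coulomb potential with a momentum cutoff. Their worst-case bound requires a mesh size exponentially small in $N$, and they point out that discretization errors might remove the quantum speedup. They obtain a polynomial bound under an additional hypothesis on the derivatives of the evolving wave function. The analysis of Childs et al. [7] also uses a smoothed potential and regularity hypotheses on the solution. Resource estimates such as [20] start from an already discretized Hamiltonian. To our knowledge, the question for the true Coulomb dynamics has remained open.

**Time discretization.** Burgarth et al. [5] found an order reduction of splitting methods for hydrogen. Without space discretization, Fang, Wu and Soffer [10] proved the bound $CN^{4.5}T\tau^{1/4}\|\psi_0\|_{H^2}$ for Lie splitting. Fang and Wu [9] extended it to Strang splitting and obtained order $1/2$ for spatially antisymmetric $H^2$ states. For general $H^2$ states these bounds guarantee accuracy $\varepsilon$ after $O(\varepsilon^{-4})$ steps. We show that the fully discrete method needs $O(\varepsilon^{-1})$.

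**Rough potentials in low dimension.** For equations in at most three space dimensions, optimal bounds under a restriction $\tau\lesssim h^2$ are known for splitting methods with bounded potentials [2]. Singular potentials have been treated by exponential integrators [4] and by projecting the potential [3]. These works do not address the many-body problem.

**Method of proof.** As in the analysis by Auzinger, Kassebacher, Koch and Thalhammer [1] of a splitting finite element discretization of the Schrödinger–Poisson equation, a projection is placed between the discrete and the continuous propagator, and the resulting commutation defect is summed by telescoping. Regularity is saved by duality and by partial integration in time, with the derivatives absorbed by an inverse Laplacian. None of the estimates of [1] is used.

Here the defect is too singular to be estimated step by step. We therefore test it against a numerical solution on a time interval of fixed length, and prove that this solution inherits Kato's smoothing estimate [14, 15]. Pairwise use of that estimate in $N$-body problems goes back to [12], and the transfer to piecewise free solutions is familiar from [17]. Our summation by parts in time is related to the technique of [2].

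**Outline.** Sec. 2 specifies the method and states the results. Sec. 3 contains the convergence proof. Sec. 4 treats finite grids and the leading error term. The appendices collect the auxiliary estimates.

## 2. Problem setting, discretization method, and main results

### 2.1. Problem setting

**Schrödinger equation.** For $x=(x_1,\dots,x_N)\in\mathbb R^{3N}$ we consider
$$
\mathrm i\,\partial_t\psi=H\psi,\qquad \psi(0)=\psi_0,\qquad H=K+V,\qquad K=-\Delta,\qquad V=\sum_\alpha\frac{c_\alpha}{|X_\alpha(x)|}. \tag{2.1}
$$
The sum is finite and the $c_\alpha$ are real. Each $X_\alpha(x)$ is either $x_j-x_k$ with $j\ne k$, or $x_j-R$ with a fixed nuclear position $R\in\mathbb R^3$. We fix $Z>0$ such that
$$
\sum_\alpha|c_\alpha|\le Z .
$$
For a neutral molecule with $N$ electrons, $Z=O(N^2)$. The operator $H$ is self-adjoint on $H^2(\mathbb R^{3N})$. No permutation symmetry is assumed.

**Notation.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^{3N})$, the latter antilinear in the first argument. Sobolev norms are scaled as
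$$
\|u\|_{H^s}=\|(Z^2+K)^{s/2}u\| .
$$
The letter $C$ denotes absolute constants. In particular, they do not depend on $N$.

For each $\alpha$ we use $y=X_\alpha(x)$ as a coordinate. It is complemented by the positions of the particles not involved and, for a pair, by $(x_j+x_k)/2$. The Jacobian is one, and
$$
L^2(\mathbb R^{3N})=L^2(\mathbb R^3_y;\mathcal H_\alpha),\qquad K=-\sigma_\alpha\Delta_y+K'_\alpha,\qquad \sigma_\alpha\in\{1,2\}, \tag{2.2}
$$
where $K'_\alpha\ge0$ acts on $\mathcal H_\alpha$ only. The section of $u$ at $y$ is denoted by $u^\alpha(y)\in\mathcal H_\alpha$, and its norm by $|u^\alpha(y)|$.

### 2.2. Strang splitting on a grid

**Grid functions.** Let $\mathcal G=(h\mathbb Z)^{3N}$, and let $\mathcal X\subset L^2$ consist of the functions with Fourier transform supported in $[-\pi/h,\pi/h]^{3N}$. By the sampling theorem,
$$
\langle u,w\rangle=h^{3N}\sum_{x\in\mathcal G}\overline{u(x)}\,w(x),\qquad u,w\in\mathcal X, \tag{2.3}
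$$
and we identify $\mathcal X$ with $\ell^2(\mathcal G)$. The orthogonal projection onto $\mathcal X$ is denoted by $Q$. It commutes with $K$, so it is also the Ritz projection for $K$.

**Grid potential.** Let $v_h$ be any real function on $\mathbb R^3$ with
$$
v_h(y)=1/|y|\quad\text{for }|y|\ge h,\qquad |v_h(y)|\le4/h\quad\text{for }|y|<h .
$$
This includes omitting the singular term and capping the potential at $1/h$. The operator $V_h:\mathcal X\to\mathcal X$ multiplies the grid values by $\sum_\alpha c_\alpha v_h(X_\alpha(x))$. We set $H_h=K+V_h$ on $\mathcal X$.

**Splitting operators.** With $t_n=n\tau$, the Strang and Lie steps are the unitary operators
$$
\mathcal S=\mathrm e^{-\mathrm i\tau K/2}\,\mathrm e^{-\mathrm i\tau V_h}\,\mathrm e^{-\mathrm i\tau K/2},\qquad
\mathcal L=\mathrm e^{-\mathrm i\tau V_h}\,\mathrm e^{-\mathrm i\tau K}
$$
on $\mathcal X$.

**Finite grids.** For $L=Mh$ with $M$ even, let $\mathcal G_L=\mathcal G\cap[-L/2,L/2)^{3N}$. Let $K_L$ be the operator on $\ell^2(\mathcal G_L)$ which the discrete Fourier transform turns into multiplication by $|\xi|^2$, where $\xi\in(2\pi/L)\mathbb Z^{3N}\cap[-\pi/h,\pi/h)^{3N}$. The step $\mathcal S_L$ is defined like $\mathcal S$, with $K_L$ and the values of the grid potential on $\mathcal G_L$. We write $\mathcal R$ for restriction to $\mathcal G_L$, so that $\mathcal R^*$ is extension by zero.

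### 2.3. Main results

The global error consists of a commutation defect and a projection error,
$$
\mathcal S^nQ\psi_0-\psi(t_n)=\big(\mathcal S^nQ-Q\,\mathrm e^{-\mathrm it_nH}\big)\psi_0-(1-Q)\psi(t_n). \tag{2.4}
$$
Our central result is that the first term has the same order as the second.

**Theorem 2.1.** *Let $h>0$, $0<\tau\le h^2/20$, $0\le s\le2$ and $\psi_0\in H^s$. Then, for all $n\ge0$,*
$$
\|\mathcal S^nQ\psi_0-\psi(t_n)\|\le C\,(1+Z^2t_n)^{s/2}\,h^s\,\|\psi_0\|_{H^s}. \tag{2.5}
$$
*The same bound holds with $\mathcal L$ in place of $\mathcal S$. It also holds for $\mathrm e^{-\mathrm itH_h}Q\psi_0-\psi(t)$ at every time $t\ge0$.*

**Theorem 2.2.** *If in addition $|x|\psi_0\in L^2$, then*
$$
\|\mathcal R^*\mathcal S_L^n\mathcal RQ\psi_0-\psi(t_n)\|\le C(1+Z^2t_n)^{s/2}h^s\|\psi_0\|_{H^s}
+\frac CL\Big(\big\||x|\psi_0\big\|+\Big(h+\frac{Nt_n}h\Big)\|\psi_0\|\Big).
$$

The leading error term involves the constant
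$$
\gamma_0=\frac2{\sqrt\pi}+\pi-\sum_{y\in\mathbb Z^3\setminus\{0\}}\frac{\operatorname{erfc}|y|}{|y|}-\sum_{p\in2\pi\mathbb Z^3\setminus\{0\}}\frac{4\pi\,\mathrm e^{-|p|^2/4}}{|p|^2}\approx2.837 .
$$

**Theorem 2.3.** *Let $h\to0$ through values for which all nuclei are grid points, and let $hv_h(0)=\nu$ be fixed. Let $\psi$ and $\chi$ solve (2.1) with initial states $\psi_0,\chi_0\in H^2$. Then, for every $T>0$,*
$$
\lim_{h\to0}h^{-2}\big\langle\chi(T),\,\mathrm e^{-\mathrm iTH_h}Q\psi_0-\psi(T)\big\rangle
=-\mathrm i\,(\nu-\gamma_0)\sum_\alpha c_\alpha\int_0^T\big\langle\chi(t)^\alpha(0),\psi(t)^\alpha(0)\big\rangle_{\mathcal H_\alpha}\,\mathrm dt .
$$

**Conclusions.**

- *Polynomial resolution suffices.* Let $\|\psi_0\|=1$, $0<\varepsilon<1$ and $s\in\{1,2\}$. By Theorem 2.2, accuracy $\varepsilon$ at time $T$ is reached with
$$
n\le1+C\,T(1+Z^2T)\big(\|\psi_0\|_{H^s}/\varepsilon\big)^{2/s}
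$$
steps. The number $M$ of grid points per coordinate is polynomial in $N$, $Z$, $T$, $\|\psi_0\|_{H^s}$, $\||x|\psi_0\|$ and $1/\varepsilon$. The algorithm of [13] uses $3N\lceil\log_2M\rceil$ qubits for the wave function. Given the initial grid state, it therefore has polynomial cost for the continuous problem.

- *The order $h^s$ is optimal.* Let $hZ\le1$. Prescribe $\psi(T)$ of norm one, orthogonal to $\mathcal X$, and with frequencies $|\xi|\le4/h$. Its distance from $\mathcal X$ is one, whereas $\|\psi_0\|_{H^s}\le Ch^{-s}$ by (A.2) and interpolation. We make no optimality claim for the powers of $Z$ or for the box size.

- *Second order is attained by physical states.* For $H=-\Delta-2/|x|$ and $\psi_0=\chi_0=\pi^{-1/2}\mathrm e^{-|x|}$, Theorem 2.3 gives
$$
\liminf_{h\to0}h^{-2}\|\mathrm e^{-\mathrm iTH_h}Q\psi_0-\psi(T)\|\ge2|\nu-\gamma_0|\,T/\pi .
$$
The limit in Theorem 2.3 vanishes for $\nu=\gamma_0$. This number is the Madelung constant known from finite-size corrections [18], and the choice corresponds to a corrected trapezoidal rule in the sense of [19].

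## 3. Convergence analysis

The substitution $x'=Zx$, $t'=Z^2t$ replaces $(c_\alpha,h,\tau)$ by $(c_\alpha/Z,Zh,Z^2\tau)$. It preserves the class of potentials $v_h$, the step restriction and the bound (2.5). We therefore assume $Z=1$ in this section and in the appendices. Throughout, $\tau\le h^2/20$.

We use the spectral projection and the seminorm
$$
P=\mathbf 1(K\le h^{-2}),\qquad W(u)=\sum_\alpha|c_\alpha|\,\big\||X_\alpha|^{-1}u\big\| .
$$
Note that $P\le Q$. For $\psi_0\in H^2$ we put
$$
\Lambda=\sup_t\big(\|\psi(t)\|_{H^2}+\|\partial_t\psi(t)\|\big).
$$
By Lemma A.1,
$$
\Lambda\le C\|\psi_0\|_{H^2},\qquad\|(1-P)\psi\|\le h^2\Lambda,\qquad\|VP\psi\|+\|V_hP\psi\|\le C\Lambda. \tag{3.1}
$$

### 3.1. Global error bound

The global estimate rests on the following bound for the commutation defect, which is proved in Sec. 3.3.

**Theorem 3.1.** *There is an absolute constant $T_*\in(0,1]$ such that*
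$$
\|\mathcal L^nQ\psi_0-Q\psi(t_n)\|\le Ch^2\Lambda\qquad\text{for }\psi_0\in H^2,\quad t_n\le T_* .
$$

*Proof of Theorem 2.1.* Let first $s=2$. The error never exceeds $2\|\psi_0\|$, so we may assume $h^2\le10T_*$. Then $\tau\le T_*/2$. Choose $0=n_0<\dots<n_r=n$ with $(n_l-n_{l-1})\tau\le T_*$ and $r\le C(1+t_n)$. We have
$$
\mathcal L^nQ\psi_0-Q\psi(t_n)=\sum_{l=1}^r\mathcal L^{n-n_l}\Big(\mathcal L^{n_l-n_{l-1}}Q\psi(t_{n_{l-1}})-Q\psi(t_{n_l})\Big).
$$
Unitarity, Theorem 3.1 and (3.1) give (2.5) for $\mathcal L$.

Next, $\mathcal S^n=\mathrm e^{-\mathrm i\tau K/2}\mathcal L^n\mathrm e^{\mathrm i\tau K/2}$ and $\|(\mathrm e^{\pm\mathrm i\tau K/2}-1)\psi(t)\|\le\tau\Lambda/2$. Hence the two methods have errors which differ in norm by at most $\tau\Lambda$, and (2.5) follows for $\mathcal S$.

The cases $0\le s<2$ follow by interpolation with the trivial bound for $s=0$. Finally, $K$ and $V_h$ are bounded on $\mathcal X$. Letting $\tau=t/n\to0$ at fixed $h$ gives the statement on $\mathrm e^{-\mathrm itH_h}$. ∎

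### 3.2. Stability properties of the splitting operator

Let $T=t_n$ and $\varphi^0\in\mathcal X$ with $\|\varphi^0\|=1$. We define
$$
\varphi^m=\mathcal L^m\varphi^0,\qquad\varphi^m_-=\mathrm e^{-\mathrm i\tau K}\varphi^{m-1},\qquad
\varphi(t)=\mathrm e^{-\mathrm i(t-t_{m-1})K}\varphi^{m-1}\quad\text{for }t_{m-1}\le t<t_m .
$$
Thus $\varphi$ is a free solution between the times $t_m$, where it has the jumps
$$
d_m=\varphi^m-\varphi_-^m=(\mathrm e^{-\mathrm i\tau V_h}-1)\varphi^m_-,\qquad1\le m\le n .
$$
With $d_0=\varphi^0$,
$$
\varphi(t)=\sum_{t_m\le t}\mathrm e^{-\mathrm i(t-t_m)K}d_m. \tag{3.2}
$$

**Proposition 3.2.** *There is an absolute constant $T_*\in(0,1]$ such that, for $T\le T_*$,*
$$
\sum_{m=0}^n\|d_m\|\le2. \tag{3.3}
$$
*Moreover, for every bounded Borel function $b$,*
$$
\int_0^TW(b(K)\varphi)\,\mathrm dt+\tau\sum_{m=1}^n\Big(W(b(K)\varphi^m_-)+W(b(K)\varphi^{m-1})\Big)\le C\sup|b|. \tag{3.4}
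$$
*If $b$ vanishes on $(\mu^2,\infty)$, then also*
$$
\sup_{\alpha,y}\Big(\int_0^T\big|(b(K)\varphi(t))^\alpha(y)\big|^2\,\mathrm dt\Big)^{1/2}\le C\mu^{1/2}\sum_{m=0}^n\|b(K)d_m\|. \tag{3.5}
$$

*Proof.* Put $J=\sum_{m=0}^n\|d_m\|$. The operator $b(K)$ preserves $\mathcal X$ and commutes with the free flow. Applying (A.3) to each term of (3.2) shows that the left-hand side of (3.4) is at most $CT^{1/2}J\sup|b|$.

On the other hand, (A.1) gives
$$
\|d_m\|\le\tau\|V_h\varphi^m_-\|\le C\tau\,W(\varphi^m_-),\qquad m\ge1 .
$$
Taking $b=1$, we obtain $J\le1+CT^{1/2}J$. For a sufficiently small absolute $T_*$ this proves (3.3), and then (3.4). The bound (3.5) follows from (3.2), (A.5) and Minkowski's inequality. ∎

Partial integration in time produces an inverse Laplacian as follows.

**Lemma 3.3.** *Let $b$ be bounded and vanish near zero, and let $b_1(\lambda)=b(\lambda)/\lambda$. For $f\in C^1([0,T];L^2)$,*
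$$
\Big|\int_0^T\langle b(K)\varphi,f\rangle\,\mathrm dt\Big|\le\Big|\int_0^T\langle b_1(K)\varphi,\partial_tf\rangle\,\mathrm dt\Big|+2\max_t\|f(t)\|\sum_{m=0}^n\|b_1(K)d_m\| .
$$

*Proof.* Between the jumps,
$$
\frac{\mathrm d}{\mathrm dt}\langle b_1(K)\varphi,f\rangle=\mathrm i\langle b(K)\varphi,f\rangle+\langle b_1(K)\varphi,\partial_tf\rangle .
$$
The integral of the left-hand side equals
$$
\langle b_1(K)\varphi^n,f(T)\rangle-\sum_{m=0}^n\langle b_1(K)d_m,f(t_m)\rangle .
$$
It remains to use $\|b_1(K)\varphi^n\|\le\sum_m\|b_1(K)d_m\|$, which follows from (3.2). ∎

### 3.3. Consistency of the fully discrete splitting operator

Let $T=t_n\le T_*$ and $f(t)=V_hP\psi(t)$. We separate the contributions of the time and the space discretization,
$$
\mathcal E_\tau=\tau\sum_{m=1}^n\langle\varphi^m_-,f(t_m)\rangle-\int_0^T\langle\varphi,f\rangle\,\mathrm dt,\qquad
\mathcal E_h=\int_0^T\langle\varphi,(V_h-V)P\psi\rangle\,\mathrm dt .
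$$

**Proposition 3.4.** $|\mathcal E_\tau|\le C\tau\Lambda$.

**Proposition 3.5.** $|\mathcal E_h|\le Ch^2\Lambda$.

These are proved after the main consistency result.

*Proof of Theorem 3.1.* Between the jumps, $\frac{\mathrm d}{\mathrm dt}\langle\varphi,\psi\rangle=-\mathrm i\langle\varphi,V\psi\rangle$. Since $\mathcal L$ is unitary,
$$
\langle\varphi^n,Q\psi(T)-\mathcal L^nQ\psi_0\rangle=\sum_{m=1}^n\langle d_m,\psi(t_m)\rangle-\mathrm i\int_0^T\langle\varphi,V\psi\rangle\,\mathrm dt. \tag{3.6}
$$
By (3.1), (3.3) and (3.4), replacing $\psi$ by $P\psi$ on the right-hand side causes an error of at most
$$
h^2\Lambda\Big(\sum_{m=1}^n\|d_m\|+\int_0^T\|V\varphi\|\,\mathrm dt\Big)\le Ch^2\Lambda .
$$
Next we apply $|\mathrm e^{-\mathrm i\theta}-1+\mathrm i\theta|\le\theta^2/2$ at each grid point. This gives
$$
\big|\langle d_m,P\psi(t_m)\rangle-\mathrm i\tau\langle\varphi^m_-,f(t_m)\rangle\big|\le\tfrac12\tau^2\|V_h\varphi^m_-\|\,\|f(t_m)\| .
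$$
By (A.1), (3.1) and (3.4), the sum of these terms is at most $C\tau\Lambda$.

Hence (3.6) equals $\mathrm i\mathcal E_\tau+\mathrm i\mathcal E_h$ up to an error of at most $Ch^2\Lambda$. Propositions 3.4 and 3.5 bound it by $Ch^2\Lambda$. As $\varphi^0$ varies, $\varphi^n$ runs through all unit vectors of $\mathcal X$, and the theorem follows. ∎

*Proof of Proposition 3.4.* Write $f_m=f(t_m)$. For $t_{m-1}\le t<t_m$,
$$
|\langle\varphi(t),f(t)-f_m\rangle|\le\|V_h\varphi(t)\|\,\tau\Lambda .
$$
By (3.4), we may replace $f(t)$ by $f_m$ in the integral at the cost of $C\tau\Lambda$.

Each term of $V_h$ changes the frequencies of at most two particles, whose kinetic energy on $\mathcal X$ is at most $6\pi^2h^{-2}$. Therefore
$$
f=P_1f,\qquad P_1=\mathbf 1(K\le61h^{-2}).
$$
On the range of $P_1$ we have $\tau K\le61/20<\pi$. This is why the step restriction does not depend on $N$.

The function
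$$
\beta(\theta)=\frac1{1-\mathrm e^{\mathrm i\theta}}+\frac1{\mathrm i\theta}
$$
has a removable singularity at zero, is bounded on $[0,\pi]$, and satisfies
$$
1-\frac{\mathrm e^{\mathrm i\theta}-1}{\mathrm i\theta}=\beta(\theta)\,(1-\mathrm e^{\mathrm i\theta}).
$$
Put $B=\beta(\tau K)P_1$. Since $\varphi(t)=\mathrm e^{\mathrm i(t_m-t)K}\varphi^m_-$ on $[t_{m-1},t_m)$,
$$
P_1\Big(\tau\varphi^m_--\int_{t_{m-1}}^{t_m}\varphi\,\mathrm dt\Big)=\tau B(\varphi^m_--\varphi^{m-1})=\tau B(\varphi^m-\varphi^{m-1}-d_m).
$$
Summation by parts shows that, up to the error above, $\mathcal E_\tau$ equals
$$
\tau\Big(\langle B\varphi^n,f_n\rangle-\sum_{m=0}^n\langle Bd_m,f_m\rangle-\sum_{m=1}^n\langle B\varphi^{m-1},f_m-f_{m-1}\rangle\Big).
$$
The first two terms in parentheses are at most $C\Lambda$, by (3.1) and (3.3). The last is at most $\tau\Lambda\sum_m\|V_hB\varphi^{m-1}\|\le C\Lambda$, by (3.4). ∎

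*Proof of Proposition 3.5.* We split $\varphi=(1-P)\varphi+P\varphi$.

- *High frequencies.* Apply Lemma 3.3 with $b=\mathbf 1_{(h^{-2},\infty)}$ to the function $(V_h-V)P\psi$. Here $\sup|b_1|\le h^2$. By (3.1) and (3.3), the jump term is at most $Ch^2\Lambda$. In the integral we move the potentials to the first argument and use (A.1) and (3.4):
$$
\int_0^T\big|\langle b_1(K)\varphi,(V_h-V)P\partial_t\psi\rangle\big|\,\mathrm dt\le C\Lambda\int_0^TW(b_1(K)\varphi)\,\mathrm dt\le Ch^2\Lambda .
$$

- *Low frequencies.* Put $D=P(V_h-V)P$. Let $\lambda,\mu$ run through $1,2,4,\dots$, and decompose $P=\sum_\lambda\Pi_\lambda$ with
$$
\Pi_1=\mathbf 1(K\le1)P,\qquad\Pi_\lambda=\mathbf 1(\lambda^2/4<K\le\lambda^2)P\quad(\lambda\ge2).
$$
Define
$$
a_\mu=\sum_{m=0}^n\|\Pi_\mu d_m\|,\qquad p_\lambda=\|\Pi_\lambda(1+K)\psi\|_{L^2(0,T;L^2)},\qquad q_\lambda=\|\Pi_\lambda\partial_t\psi\|_{L^2(0,T;L^2)} .
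$$
Orthogonality, Minkowski's inequality and (3.3) give
$$
\|a\|_{\ell^2}\le2,\qquad\|p\|_{\ell^2}+\|q\|_{\ell^2}\le C\Lambda. \tag{3.7}
$$
Let $b$ be bounded and $w\in L^2(0,T;L^2)$. We insert the representation (B.2) of $D$ and use the Cauchy–Schwarz inequality in $t$ at fixed $y$. Estimating the first factor by (3.5) and the second by (A.4), we find
$$
\Big|\int_0^T\langle b(K)\Pi_\mu\varphi,D\Pi_\lambda w\rangle\,\mathrm dt\Big|\le Ch^2\mu^{1/2}\lambda^{3/2}\,\|b(K)\Pi_\mu\|\,a_\mu\,\|\Pi_\lambda w\|_{L^2(0,T;L^2)}. \tag{3.8}
$$

- *The terms with $\lambda\ge\mu$.* Taking $b=1$ and $w=\psi$ in (3.8) yields
$$
\Big|\int_0^T\langle\Pi_\mu\varphi,D\Pi_\lambda\psi\rangle\,\mathrm dt\Big|\le Ch^2(\mu/\lambda)^{1/2}a_\mu p_\lambda. \tag{3.9}
$$

- *The terms with $\lambda<\mu$.* Here $\mu\ge2$. We apply Lemma 3.3 with $b(K)=\Pi_\mu$ to the function $g_\mu=\Pi_\mu D\sum_{\lambda<\mu}\Pi_\lambda\psi$. By (B.2) and (A.4),
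$$
\|g_\mu(t)\|\le Ch^2\mu^{3/2}\sum_\lambda\lambda^{3/2}\lambda^{-2}\Lambda\le Ch^2\mu^{3/2}\Lambda .
$$
Now use $\|K^{-1}\Pi_\mu\|\le4\mu^{-2}$, and (3.8) with $w=\partial_t\psi$. This gives
$$
\Big|\sum_{\lambda<\mu}\int_0^T\langle\Pi_\mu\varphi,D\Pi_\lambda\psi\rangle\,\mathrm dt\Big|\le Ch^2\Big(\mu^{-1/2}a_\mu\Lambda+\sum_{\lambda<\mu}(\lambda/\mu)^{3/2}a_\mu q_\lambda\Big). \tag{3.10}
$$

The kernels in (3.9) and (3.10) decay geometrically away from $\lambda=\mu$. By Young's inequality and (3.7), the sum over all $\lambda,\mu$ is at most $Ch^2\Lambda$. ∎

## 4. Finite grids and the leading error term

### 4.1. Truncation to a finite box

*Proof of Theorem 2.2.* In this proof, $x_a$ with $1\le a\le3N$ denotes a scalar coordinate, and multiplication operators act on grid values. Fix $\theta\in C_c^\infty(-\frac14,\frac14)$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac18,\frac18]$. Put $\Theta=\prod_a\theta(x_a/L)$.

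Write $K=\sum_aK_a$. The symbol of $K_a$ is the periodic extension of $\xi_a^2$, which has Lipschitz constant $2\pi/h$. Hence $\|[K_a,\mathrm e^{\mathrm i\zeta x_a}]\|\le2\pi|\zeta|/h$. Writing $\theta$ as a Fourier integral, we obtain
$$
\|[K,\Theta]\|\le\frac{CN}{hL}.
$$

On the grid, $K_a$ is convolution with a sequence $(k_l)$ such that $k_l=2(-1)^l/(hl)^2$ for $l\ne0$. The corresponding part of $K_L$ is cyclic convolution with $\sum_rk_{l+rM}$. For an input in the support of $\Theta$ and an output in $\mathcal G_L$, the terms with $r\ne0$ have index of modulus at least $M/4$. Schur's test therefore gives
$$
\|(K_L\mathcal R-\mathcal RK)\Theta\|\le3N\sum_{|l|\ge M/4}|k_l|\le\frac{CN}{hL}.
$$

Both $\Theta$ and $\mathcal R$ commute with the grid potential. By Duhamel's formula for the kinetic substeps and telescoping,
$$
\|\mathcal S_L^n\mathcal R\Theta-\mathcal R\Theta\mathcal S^n\|+\|\mathcal S^n\Theta-\Theta\mathcal S^n\|\le\frac{CNt_n}{hL}.
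$$
With $u=Q\psi_0$ and $\mathcal R^*\mathcal R\Theta=\Theta$, it follows that
$$
\|\mathcal R^*\mathcal S_L^n\mathcal Ru-\mathcal S^nu\|\le2\|(1-\Theta)u\|+\frac{CNt_n}{hL}\|\psi_0\|. \tag{4.1}
$$

To estimate the first term, choose a smooth radial function $\rho$ with $0\le\rho\le1$ and $|\nabla\rho|\le2$, equal to one for $|\xi|\le1$ and zero for $|\xi|\ge2$. Let $\tilde u=\rho(-\mathrm ih\nabla)\psi_0$. Then $\|u-\tilde u\|\le h^s\|\psi_0\|_{H^s}$.

The functions $x_a\tilde u$ belong to $\mathcal X$, so their grid norms equal their $L^2$ norms. Since $1-\Theta$ vanishes for $|x|\le L/8$,
$$
\|(1-\Theta)\tilde u\|\le\frac8L\Big(\big\||x|\psi_0\big\|+2h\|\psi_0\|\Big).
$$
Together with (4.1) and Theorem 2.1, this proves the assertion. ∎

### 4.2. The contact term

*Proof of Theorem 2.3.* Here the symbols $O$ and $o$ may depend on $H$, $T$ and the initial states.

We first show that
$$
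\sup_{0\le t\le T}\|(V_hQ-V)\psi(t)\|\to0. \tag{4.2}
$$
By (A.1), the operators $V_hQ-V$ are uniformly bounded from $H^1$ to $L^2$. The set $\{\psi(t):0\le t\le T\}$ is compact in $H^2$. It thus suffices to prove convergence on a dense subset of $H^1$.

The sets $\{X_\alpha=0\}$ have codimension three, so the functions $w\in C_c^\infty$ which vanish near all of them form such a subset. Let $I_hw\in\mathcal X$ be the interpolant of $w$ on $\mathcal G$. For small $h$ we have $V_hI_hw=I_h(Vw)$, which converges to $Vw$. Moreover, $(Q-I_h)w\to0$ in $H^1$. This proves (4.2).

Now let $u=\mathrm e^{-\mathrm itH_h}Q\psi_0$ and $\varphi=\mathrm e^{-\mathrm itH_h}Q\chi_0$. Differentiating $\langle\varphi,\psi\rangle$ gives
$$
\langle\varphi(T),u(T)-\psi(T)\rangle=-\mathrm i\int_0^T\langle\varphi,(V_hQ-V)\psi\rangle\,\mathrm dt .
$$
By Theorem 2.1, the differences $u-\psi$, $\varphi-\chi$ and $\varphi-P\chi$ are $O(h^2)$ in $L^2$, uniformly on $[0,T]$. We make three replacements.

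- On the left, replacing $\varphi(T)$ by $\chi(T)$ costs $O(h^4)$.
- On the right, replacing $\varphi$ by $P\chi$ costs $o(h^2)$, by (4.2).
- On the right, replacing $\psi$ by $P\psi$ then costs at most $CT\sup_tW(P\chi)\|(1-P)\psi\|$. This is $o(h^2)$ by compactness in $H^2$.

By (B.2), the remaining integral equals
$$
h^2\sum_\alpha c_\alpha\int_0^T\!\!\int_{\mathbb R^3}\big\langle(P\chi)^\alpha(hy),(P\psi)^\alpha(hy)\big\rangle_{\mathcal H_\alpha}\,\mathrm d\omega(y)\,\mathrm dt .
$$
By Lemma B.1, the finite measure $\omega$ is independent of $h$ and $\alpha$, and has total mass $\nu-\gamma_0$. The space $H^2$ embeds into the bounded continuous functions from $\mathbb R^3$ to $\mathcal H_\alpha$. Moreover, $P\chi\to\chi$ and $P\psi\to\psi$ in $H^2$, uniformly in $t$. Dominated convergence completes the proof. ∎

## Appendix A. Inequalities for the Coulomb singularity

We use two classical estimates in $\mathbb R^3$. The first is Hardy's inequality $\||y|^{-1}f\|\le2\|\nabla f\|$. The second is Kato's smoothing estimate [14, 15],
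$$
\int_{\mathbb R}\big\||y|^{-1}\mathrm e^{\mathrm it\Delta}f\big\|^2_{L^2(\mathbb R^3)}\,\mathrm dt\le C\|f\|^2_{L^2(\mathbb R^3)} .
$$
Both extend to Hilbert space valued functions by expansion in an orthonormal basis.

**Lemma A.1.** *For $u\in H^1$ and $w\in\mathcal X$,*
$$
\|Vu\|\le W(u)\le2\|K^{1/2}u\|,\qquad\|V_hw\|\le C\,W(w). \tag{A.1}
$$
*Furthermore,*
$$
\|\psi(t)\|_{H^2}+\|\partial_t\psi(t)\|\le C\|\psi_0\|_{H^2}\qquad\text{for all }t\in\mathbb R. \tag{A.2}
$$

*Proof.* The bounds for $u$ follow from Hardy's inequality and (2.2). They imply $\|Vu\|\le\frac12\|Ku\|+2\|u\|$. Thus $\|Hu\|+\|u\|$ and $\|u\|_{H^2}$ are equivalent with absolute constants. The former is conserved, which proves (A.2).

For the grid potential, fix $\alpha$. Let $z\in\mathbb R^d$, $d\in\{3,6\}$, be the positions on which $X_\alpha$ depends, and let $U(z)$ be the $L^2$ norm of $w$ in the remaining variables. In those variables, sums and integrals agree by the sampling theorem. Since $|v_h(y)|\le8/(|y|+h)$, the squared grid norm of $v_h(X_\alpha)w$ is at most
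$$
64\,h^d\sum_{z\in(h\mathbb Z)^d}\frac{U(z)^2}{(|X_\alpha(z)|+h)^2}.
$$
Choose a Schwartz function $\Phi$ with $\widehat\Phi=1$ on $[-\pi,\pi]^d$, and set $\Phi_h=h^{-d}\Phi(\cdot/h)$. Convolution with $\Phi_h$ in $z$ reproduces $w$, so $U^2\le C\,U^2*|\Phi_h|$. We also have
$$
\frac1{|X_\alpha(z)|+h}\le\frac{1+\sqrt2\,|z-z'|/h}{|X_\alpha(z')|+h},\qquad
\sup_{z'}\;h^d\!\!\sum_{z\in(h\mathbb Z)^d}\!|\Phi_h(z-z')|\Big(1+\frac{|z-z'|}h\Big)^2\le C .
$$
The sum is therefore at most $C\||X_\alpha|^{-1}w\|^2$. Taking square roots and summing over $\alpha$ with weights $|c_\alpha|$ completes the proof. ∎

**Lemma A.2.** *Let $f\in\mathcal X$ and $T=n\tau$, and let $I$ be a set of at most $n$ integers. Then*
$$
\int_0^TW(\mathrm e^{-\mathrm itK}f)\,\mathrm dt+\tau\sum_{m\in I}W(\mathrm e^{-\mathrm it_mK}f)\le CT^{1/2}\|f\|. \tag{A.3}
$$
*If $f=\mathbf 1(K\le\lambda^2)f$, then for all $\alpha$ and $y$,*
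$$
|f^\alpha(y)|\le C\lambda^{3/2}\|f\|, \tag{A.4}
$$
$$
\int_{\mathbb R}\big|(\mathrm e^{-\mathrm itK}f)^\alpha(y)\big|^2\,\mathrm dt\le C\lambda\|f\|^2. \tag{A.5}
$$

*Proof.* The factor $\mathrm e^{-\mathrm itK'_\alpha}$ is unitary on $\mathcal H_\alpha$ and does not affect any of the norms. Consider
$$
F(t)=|y|^{-1}\mathrm e^{\mathrm i\sigma_\alpha t\Delta_y}f .
$$
By Kato's estimate, $\int_{\mathbb R}\|F\|^2\,\mathrm dt\le C\|f\|^2$.

On $\mathcal X$ we have $0\le-\sigma_\alpha\Delta_y\le6\pi^2h^{-2}$. The Fourier transform of $F$ in $t$ is therefore supported in an interval of length $6\pi^2h^{-2}<2\pi/\tau$. The sampling theorem gives
$$
\tau\sum_{m\in\mathbb Z}\|F(t_m)\|^2=\int_{\mathbb R}\|F(t)\|^2\,\mathrm dt .
$$
Now (A.3) follows from the Cauchy–Schwarz inequality and $\sum_\alpha|c_\alpha|\le1$.

If $f=\mathbf 1(K\le\lambda^2)f$, the Fourier transform $\widehat f(\eta)$ with respect to $y$ is supported in $|\eta|\le\lambda$. The Cauchy–Schwarz inequality gives (A.4). For (A.5), use polar coordinates $\eta=r\vartheta$ and Plancherel's theorem in $t$, with dual variable $\sigma_\alpha r^2$. The integral is then at most
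$$
C\int_0^\lambda r^3\Big|\int_{S^2}\mathrm e^{\mathrm iry\cdot\vartheta}\widehat f(r\vartheta)\,\mathrm d\vartheta\Big|^2\mathrm dr\le C\lambda\|f\|^2 .\qquad∎
$$

## Appendix B. Quadrature of the Coulomb kernel

Our Fourier convention is $\widehat G(q)=\int G(y)\,\mathrm e^{-\mathrm iq\cdot y}\,\mathrm dy$.

**Lemma B.1.** *For every $z\in\mathbb R^3$ there is a complex measure $\omega$ on $\mathbb R^3$, of total variation at most $C$, such that*
$$
h^3\sum_{y\in z+h\mathbb Z^3}v_h(y)G(y)-\int_{\mathbb R^3}\frac{G(y)}{|y|}\,\mathrm dy=h^2\int_{\mathbb R^3}G(hy)\,\mathrm d\omega(y) \tag{B.1}
$$
*for all $G\in L^1(\mathbb R^3)$ with $\widehat G$ supported in $|q|\le2/h$. If $z\in h\mathbb Z^3$, then $\omega$ depends only on $\nu=hv_h(0)$, and $\omega(\mathbb R^3)=\nu-\gamma_0$.*

*Proof.* By scaling, let $h=1$. Following Ewald [8], write
$$
\frac1{|y|}=S(y)+\frac{\operatorname{erfc}|y|}{|y|},\qquad S(y)=\frac{\operatorname{erf}|y|}{|y|},\qquad\widehat S(q)=\frac{4\pi\,\mathrm e^{-|q|^2/4}}{|q|^2}.
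$$
Fix $\zeta\in C_c^\infty(\{|q|<3\})$ with $\zeta=1$ for $|q|\le2$. For $p\in2\pi\mathbb Z^3\setminus\{0\}$ we have
$$
\widehat{SG}(p)=\int Gw_p\,\mathrm dy,\qquad w_p(y)=(2\pi)^{-3}\int\widehat S(p-q)\,\zeta(q)\,\mathrm e^{-\mathrm iq\cdot y}\,\mathrm dq .
$$
Since $|p|\ge2\pi>3$, the function $\widehat S(p-\cdot)\zeta$ is smooth. Its derivatives of order at most four are bounded by $C\mathrm e^{-|p|}$. Hence
$$
\|w_p\|_{L^1}\le C\mathrm e^{-|p|},\qquad\int w_p\,\mathrm dy=\widehat S(p).
$$

The function $G$ is reproduced by convolution with a Schwartz function. The periodization of $SG$ therefore converges uniformly, and we have just seen that its Fourier coefficients are summable. Poisson's summation formula applies and gives (B.1) with
$$
\omega=\sum_{y\in z+\mathbb Z^3}\big(v_1(y)-S(y)\big)\,\delta_y+\Big(\sum_{p\ne0}\mathrm e^{\mathrm ip\cdot z}w_p(y)-\frac{\operatorname{erfc}|y|}{|y|}\Big)\mathrm dy .
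$$
The function $v_1-S$ is bounded and decays exponentially. Thus the total variation of $\omega$ is bounded uniformly in $z$. For $z\in\mathbb Z^3$, the total mass follows from $S(0)=2/\sqrt\pi$ and $\int|y|^{-1}\operatorname{erfc}|y|\,\mathrm dy=\pi$. ∎

**Corollary B.2.** *There are measures $\omega_\alpha$, of total variation at most $C$, such that for all $u,w$ in the range of $P$,*
$$
\langle u,(V_h-V)w\rangle=h^2\sum_\alpha c_\alpha\int_{\mathbb R^3}\big\langle u^\alpha(hy),w^\alpha(hy)\big\rangle_{\mathcal H_\alpha}\,\mathrm d\omega_\alpha(y). \tag{B.2}
$$

*Proof.* Put $G(y)=\langle u^\alpha(y),w^\alpha(y)\rangle_{\mathcal H_\alpha}$. Both factors have $y$-frequencies of modulus at most $1/h$. Hence $G$ satisfies the hypotheses of Lemma B.1, and the $\alpha$-th term of $\langle u,Vw\rangle$ is $c_\alpha\int G(y)|y|^{-1}\,\mathrm dy$.

Let $X_\alpha=x_j-x_k$. In the grid sum (2.3), substitute $x_j=x_k+y$ with $y\in h\mathbb Z^3$. For fixed $y$, the functions $u$ and $w$ have frequencies of modulus at most $\sqrt2/h<\pi/h$ in the remaining $3N-3$ variables. By the sampling theorem, the weighted sum of $\overline u\,w$ over those variables equals $G(y)$. The $\alpha$-th term of $\langle u,V_hw\rangle$ is therefore
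$$
c_\alpha h^3\sum_{y\in h\mathbb Z^3}v_h(y)G(y).
$$
For $X_\alpha=x_j-R$ the same argument gives the sum over $-R+h\mathbb Z^3$. In both cases Lemma B.1 applies. ∎
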